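\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}

\newcommand{\pr}{\text{pr}}
\newcommand{\var}{\text{var}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\psep}{p_{\mathrm{sep}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}

\title{Exact and heterogeneity-robust sensitivity analysis\\ in matched observational studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a randomized experiment, a studentized randomization test is exact for Fisher's sharp null, is asymptotically valid for a weak null, and gives up no power in large samples when effects are constant. We construct a sensitivity analysis with these three properties for matching with multiple controls and for full matching, at every bound $\Gamma$ on hidden bias. In these designs no pattern of hidden bias is stochastically largest, so even the sharp null is ordinarily tested through the large-sample approximation known as asymptotic separability. We show that drawing one partner at random for each treated individual reduces any sum statistic to a paired one without changing its worst-case expectation. The resulting test is valid in finite samples with no regularity conditions, its worst-case size equals the nominal level once ties are broken, and it retains the design sensitivity of the conventional analysis. Under arbitrary effect heterogeneity the same test is asymptotically valid for the overlap-weighted average effect, which equals the sample average effect when there is no hidden bias. We prove a converse covering all tests: with three or more individuals per set, no other weighting by a continuous function of the assignment probability can be tested at every $\Gamma$ without losing power to the conventional analysis. Finally, the reduction to pairs is possible precisely for those convex sensitivity models that are defined by bounds on ratios of assignment probabilities. This yields finite-sample tests for general strata and for treatment doses.
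\end{abstract}

\section{Introduction}

A matched observational study is usually analyzed twice. The first analysis treats the matched sets as the blocks of a randomized experiment. The second, a sensitivity analysis, allows two matched individuals to differ in their odds of treatment by a factor of $\Gamma$, and asks how large $\Gamma$ must be to explain the finding \citep{ros87}. One would like the second analysis to keep the guarantees that make randomization inference attractive, and two of them stand out. A randomization test of Fisher's sharp null is exact in any sample size. After studentization it is also asymptotically valid for the weak null that effects average to zero, so that the analyst need not believe that effects are constant \citep{jan97,chu13,wu21}. For matched pairs, both guarantees survive hidden bias \citep{fog20}.

Beyond pairs the first guarantee has been lost. With $B$ sets of sizes $n_i$, the worst-case $p$-value is a maximum over $\prod_i(n_i-1)$ patterns of hidden bias \citep{ros90}. The problem can be solved set by set when each set's contribution takes at most two values \citep{ros88}, but this excludes means, ranks and $M$-statistics. Practice therefore relies on the separable algorithm of \citet{gas00}, which fits a normal distribution to the pattern with the largest expectation. Later work bounds the error of that choice within the normal approximation \citep{ros18}, modifies the statistic so that the pattern has a closed form \citep{fog25}, and extends the approach to doses and to random confounders \citep{zha24,lin26}. For general scores these methods are all justified asymptotically. Concentration inequalities give finite-sample validity, but remain conservative however large the study. We know of no earlier test for general scores that is valid in finite samples and as sharp as the separable algorithm in large ones.

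The second guarantee has also seemed out of reach. \citet{fog23} showed that, for statistics built from the within-set differences in means, a bound on the expectation that is tight under constant effects can fail when only the sample average effect is zero. He concluded that in general matched designs the analyses of the sharp and weak nulls cannot be unified. He proposed one test that is always valid but conservative, and another that is sharp but valid only over part of the weak null.

This paper recovers both guarantees with one test, and determines which average effect such a test can concern. In \S\ref{sec:exact} we draw a random partner for each treated individual and condition on the resulting pairs. Theorem~\ref{thm:exact} shows that this gives an exact sensitivity analysis for any sum statistic, and that the pattern chosen by the separable algorithm is exactly least favorable for it. In \S\ref{sec:weak} we studentize in a way that preserves exactness. Theorem~\ref{thm:unified} shows that the resulting test is valid under arbitrary heterogeneity for the overlap-weighted average effect and loses no power to first order. Theorem~\ref{thm:unique} in \S\ref{sec:unique} shows that overlap weights are forced, whatever test is used. The obstacle found by \citet{fog23} thus lies in the equal weighting of individuals, and cannot be removed by a better statistic if the power of the conventional analysis is to be kept. In \S\ref{sec:general} we characterize the sensitivity models that admit a reduction to pairs. Proofs are in the appendix.

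Several ingredients are borrowed. The representation of a mean-zero distribution as a mixture of mean-zero two-point distributions is classical from Skorokhod embedding \citep[Ch.~14]{kal02}, and \citet{pin09} used such representations to test for location without symmetry. Conditioning a randomization test on an auxiliary random draw is the device of \citet{bas19}. Within sensitivity analysis the closest idea is that of \citet{ros25}, who raises design sensitivity by conditioning on the treated individual having the largest or smallest response in its set. The new point here is that one two-point decomposition, that of the separable distribution, dominates every pattern of hidden bias at once. No matched set is discarded and the statistic is left as it was.

\section{Notation for matched designs with hidden bias}\label{sec:notation}

\subsection{Matched sets and the sensitivity model}

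Matched set $i=1,\ldots,B$ contains $n_i\ge2$ individuals, of whom one, individual $J_i$, is treated. Write $Z_{ij}=1(J_i=j)$. Individual $ij$ has potential outcomes $r_{Tij}$ and $r_{Cij}$, treatment effect $\tau_{ij}=r_{Tij}-r_{Cij}$ and observed response $R_{ij}=r_{Cij}+Z_{ij}\tau_{ij}$. All probabilities are conditional on the potential outcomes, on the observed and unobserved covariates, and on the matched structure. We write $y^+=\max(y,0)$, $y^-=\max(-y,0)$ and $y\wedge y'=\min(y,y')$, and $\Phi$ is the standard normal distribution function.

The model of \citet{ros87} holds at $\Gamma\ge1$ if $J_1,\ldots,J_B$ are independent and the probabilities $\varrho_{ij}=\pr(J_i=j)$ satisfy
\begin{equation}\label{eq:model}
\varrho_{ij}\le\Gamma\varrho_{ik}\qquad(i=1,\ldots,B;\ j,k=1,\ldots,n_i).
\end{equation}
Equivalently, $\varrho_{ij}\propto\Gamma^{u_{ij}}$ for unobserved covariates $u_{ij}\in[0,1]$.

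A full match also has sets with one control and several treated individuals. In such a set, let $J_i$ index the control and reverse the signs of the scores defined below. Then (\ref{eq:model}) still holds, and the theorems of \S\S\ref{sec:exact}--\ref{sec:weak} apply unchanged.

\subsection{Sharp nulls and weighted weak nulls}

Fisher's null is $H_F:\tau_{ij}=\tau_0$ for all $ij$. Under $H_F$ the adjusted responses $A_{ij}=R_{ij}-Z_{ij}\tau_0$ do not vary with the assignment. For positive weights $w_{ij}$, the corresponding one-sided weak null is
\[
H_w:\ \sum_{i,j}w_{ij}(\tau_{ij}-\tau_0)\le0 .
\]
Equal weights give the sample average treatment effect. We shall be led to the \emph{overlap weights}
\begin{equation}\label{eq:overlap}
w_{ij}=v_i\varrho_{ij}(1-\varrho_{ij}),\qquad v_i=n_i^2/(n_i-1),
\end{equation}
and we write $\tau_O=\sum w_{ij}\tau_{ij}/\sum w_{ij}$ for this choice. These are the matched counterparts of the weights of \citet{cru06} and \citet{li18}. Overlap weights that depend on unmeasured confounders are also used by \citet{cui25}, under a different sensitivity model.

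The estimand $\tau_O$ does not depend on the value of $\Gamma$ chosen by the analyst. Without hidden bias every weight equals one, and $\tau_O$ is the sample average effect. Under (\ref{eq:model}) every weight lies in $[1/\Gamma,\Gamma]$. Indeed, the odds $\varrho_{ij}/(1-\varrho_{ij})$ are within a factor $\Gamma$ of $1/(n_i-1)$, and $\log\{\varrho(1-\varrho)\}$ is a 1-Lipschitz function of the log odds.

\section{Review: Centered scores and the separable algorithm}\label{sec:review}

A sum statistic is $T=\sum_iq_{iJ_i}$, where the scores $q_{ij}$ are functions of the adjusted responses and hence are fixed under $H_F$. The \emph{permutational $t$} scores are $q_{ij}=v_iA_{ij}$. Up to constants within sets, they give the size-weighted average of the treated-minus-control differences in means. Let $\mu_i$ be the maximum of $\sum_j\varrho_{ij}q_{ij}$ subject to (\ref{eq:model}), and define
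\[
x_{ij}=q_{ij}-\mu_i,\qquad X_i=x_{iJ_i},\qquad S=\sum_iX_i,\qquad V=\sum_iX_i^2 .
\]
The following lemma is known \citep[see][]{yad22,fog25}. It says that $\mu_i$ is an expectile of the scores.

\begin{lemma}\label{lem:expectile}
The value $\mu_i$ is the unique root of $m\mapsto\Gamma\sum_j(q_{ij}-m)^+-\sum_j(q_{ij}-m)^-$, so that
\begin{equation}\label{eq:balance}
\Gamma\sum_jx_{ij}^+=\sum_jx_{ij}^- .
\end{equation}
A vector $\varrho_i$ obeying (\ref{eq:model}) attains the maximum if and only if $\varrho_{ij}=\Gamma\varrho_{ik}$ whenever $x_{ij}>0>x_{ik}$.
\end{lemma}

The separable algorithm uses the maximizer with the largest variance, $\varrho^*_{ij}\propto\Gamma^{1(x_{ij}>0)}$. With $\nu_i=\sum_j\varrho_{ij}^*x_{ij}^2$, the \emph{conventional} analysis reports
\[
\psep=1-\Phi\Big\{S\Big/\Big(\sum_i\nu_i\Big)^{1/2}\Big\}.
\]
Its justification requires a central limit theorem. It also requires that no other pattern of bias have nearly the same expectation and a larger variance. The second requirement can fail, as noted by \citet{fog25}.

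\begin{example}\label{ex:fail}
Let $\Gamma=5$ and $\epsilon=1/B$, and give every set the six scores $(1,\epsilon,\epsilon,\epsilon,\epsilon,-5-20\epsilon)$. Then $\mu_i=0$ and $\nu_i\to30/26$. If in truth $\varrho_i=(5,1,1,1,1,1)/10$, then $E(X_i)=-1.6\epsilon$ and $\var(X_i)\to3$. Although $H_F$ and (\ref{eq:model}) hold, the conventional test at level $0.05$ rejects with limiting probability $1-\Phi\{1.645(10/26)^{1/2}\}\approx0.15$.
\end{example}

\section{An exact sensitivity analysis through a reduction to pairs}\label{sec:exact}

\subsection{Drawing a partner}

After observing $J_i$, draw a \emph{partner} $K_i$, independently across sets, as follows.
\begin{quote}
If $X_i=0$, set $K_i=J_i$. Otherwise draw $K_i$ from the individuals whose centered scores have the opposite sign to $X_i$, choosing $k$ with probability proportional to $|x_{ik}|$.
\end{quote}
By (\ref{eq:balance}) such individuals exist. Let $\Pi_i=\{J_i,K_i\}$ be the unordered pair, and let $\Pi=(\Pi_1,\ldots,\Pi_B)$. Write $a_i\ge0$ and $-b_i\le0$ for the larger and the smaller centered score in $\Pi_i$. The pair does not reveal which of its members was treated.

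\begin{proposition}\label{prop:pair}
Suppose that $H_F$ and (\ref{eq:model}) hold. Given $\Pi$, the variables $X_i\in\{a_i,-b_i\}$ are independent. Whenever $a_i>0$,
\begin{equation}\label{eq:pairbound}
\pr(X_i=a_i\mid\Pi)\le\frac{b_i}{a_i+b_i},
\end{equation}
with equality if $\varrho_i$ maximizes $E(X_i)$.
\end{proposition}

The bound in (\ref{eq:pairbound}) is the probability that gives a variable on $\{a_i,-b_i\}$ mean zero. Conditioning therefore leaves the worst-case expectation of $T$ at $\sum_i\mu_i$ for every realization of $\Pi$. It also reduces each set to two values, for which a stochastically largest distribution exists.

\begin{example}
Let $\Gamma=2$ and $q_i=(9,8,5,3)$. Then $\mu_i=7$, $x_i=(2,1,-2,-4)$ and $\varrho_i^*=(2,2,1,1)/6$. This vector is not stochastically largest, since $(2,1,1,1)/5$ puts more mass on the top score. If individual 1 or 2 is treated, the partner is 3 or 4 with probabilities $1/3$ and $2/3$. If 3 or 4 is treated, the partner is 1 or 2 with probabilities $2/3$ and $1/3$. Given $\Pi_i=\{1,3\}$, the odds that individual 1 was treated are $\varrho_{i1}/(2\varrho_{i3})$. These are at most $1=b_i/a_i$ under every pattern of hidden bias.
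\end{example}

\subsection{Exactness for the sharp null}

Given the data and the partners, let $Y_1,\ldots,Y_B$ be independent, with
\[
Y_i=\begin{cases}a_i&\text{with probability }b_i/(a_i+b_i),\\-b_i&\text{with probability }a_i/(a_i+b_i),\end{cases}
\]
and with $Y_i=0$ if $a_i=b_i=0$. Write $\pr_Y$ for probability over $Y$ alone. Let $\Psi:\mathbb R^B\to\mathbb R$ be nondecreasing in each coordinate. It may depend on the scores and on $\Pi$. Define
\begin{equation}\label{eq:p}
p=\pr_Y\{\Psi(Y)\ge\Psi(X)\}.
\end{equation}
The choice $\Psi(y)=\sum_iy_i$ is the test based on $T$ itself. The version of (\ref{eq:p}) with ties broken at random is
\[
p^\circ=\pr_Y\{\Psi(Y)>\Psi(X)\}+U\,\pr_Y\{\Psi(Y)=\Psi(X)\},
\]
where $U$ is an independent uniform variable on $[0,1]$. The Monte Carlo version, based on independent copies $Y^{(1)},\ldots,Y^{(M)}$ of $Y$, is $p_M=[1+\sum_m1\{\Psi(Y^{(m)})\ge\Psi(X)\}]/(M+1)$. Each copy costs $B$ coin flips.

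\begin{theorem}\label{thm:exact}
Suppose that $H_F$ holds and that (\ref{eq:model}) holds at $\Gamma$. For any $B$, any set sizes, any scores and any $\alpha\in(0,1)$:
\begin{itemize}
\item[(a)] each of $p$, $p^\circ$ and $p_M$ is at most $\alpha$ with probability at most $\alpha$;
\item[(b)] if $\varrho_i=\varrho_i^*$ for all $i$, then $p^\circ$ is exactly uniform, so the largest rejection probability of $p^\circ$ over the model equals $\alpha$ and is attained at the separable pattern;
\item[(c)] the reference distribution of $\sum_iY_i$ has mean zero and variance $\sum_ia_ib_i$, and under $\varrho^*$ this variance has expectation $\sum_i\nu_i$.
\end{itemize}
\end{theorem}

The theorem covers small studies, heavy-tailed responses, large matched sets and Example~\ref{ex:fail}. Part (c) indicates why the conditioning costs so little: under $\varrho^*$, none of the variance of $T$ lies between values of $\Pi$. Since $\Psi$ need only be monotone, it may also be the maximum of several sums with different nonnegative weights. The choice among weightings is then accounted for exactly.

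\subsection{Removing the auxiliary randomization}

The statistic $T$ does not involve the partners, but its reference distribution does. For $0<\lambda\le1$, let $Q_\lambda$ be the $\lambda$-quantile of $p$ over the draw of partners, given the data. The next result follows the argument of \citet{rug78}.

\begin{corollary}\label{cor:derand}
The quantity $\bar p=Q_\lambda/\lambda$ is a function of the data alone. Under the assumptions of Theorem~\ref{thm:exact}, $\pr(\bar p\le\alpha)\le\alpha$.
\end{corollary}

For $B\ge2$ we take $\lambda=1-B^{-1/2}$. Proposition~\ref{prop:normal} below shows that the cost of this step vanishes as $B$ grows.

\section{The same test with heterogeneous effects}\label{sec:weak}

\subsection{What the centered scores measure}

When $H_F$ is false the scores change with the assignment, but the procedure can still be carried out with the observed scores. Call the scores \emph{set-specific} if $q_{ij}$ depends only on the adjusted responses in set $i$. Let $q_{ij}^{(k)}$ be its value when $J_i=k$, and define
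\[
\theta_i=\sum_{j,k}\varrho_{ij}\varrho_{ik}\big(q_{ij}^{(j)}-q_{ij}^{(k)}\big).
\]
This is a weighted average of the gain in one individual's score when the treatment is moved to that individual from another.

\begin{proposition}\label{prop:mean}
Under (\ref{eq:model}), $E(X_i)\le\theta_i$ for any set-specific scores and any potential outcomes. For the permutational $t$ scores, $\theta_i=\sum_jw_{ij}(\tau_{ij}-\tau_0)$ with the overlap weights (\ref{eq:overlap}).
\end{proposition}

For the permutational $t$ this inequality is Proposition 1 of \citet{fog23}, where it explains why the test fails for the sample average effect. We read it instead as naming the hypothesis that the statistic does test. What remains is to correct the variance without giving up exactness.

\subsection{A monotone studentized statistic}

The self-normalized sum $t(y)=\sum_iy_i/(\sum_iy_i^2)^{1/2}$ cannot be used in Theorem~\ref{thm:exact}, because making one coordinate very large can lower it. We replace it by a monotone version. Let $h(s)=s-s^2/2$ for $s\le1$ and $h(s)=1/2$ for $s>1$, and put
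\[
\Psi^\dagger(y)=\Big\{2\sup_{\eta\ge0}\sum_ih(\eta y_i)\Big\}^{1/2}.
\]
This has the form of the dual of empirical likelihood \citep{owe88}, with $h(s)$ in place of $\log(1+s)$. The objective is concave and piecewise quadratic in $\eta$, so it can be maximized after sorting the $y_i$.

\begin{lemma}\label{lem:student}
The function $\Psi^\dagger$ is nondecreasing in each coordinate, and it vanishes when $\sum_iy_i\le0$. If $y\ne0$ and $0<\zeta\le(\sum_iy_i^2)^{1/2}/\max_i|y_i|$, then $\Psi^\dagger(y)\wedge\zeta=t(y)^+\wedge\zeta$.
\end{lemma}

Let $p^\dagger$ be (\ref{eq:p}) with $\Psi=\Psi^\dagger$, and let $\bar p^\dagger$ be its nonrandomized version. Call a data set \emph{regular}, with constants $\bar n$, $c_0>0$ and $C_0$, if
\[
\max_in_i\le\bar n,\qquad\sum_i\max_jx_{ij}^4\le C_0B,\qquad V\ge c_0B .
\]
The next result concerns the observed data only. It assumes no hypothesis and holds for any scores.

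\begin{proposition}\label{prop:normal}
There are a constant $C_1$ and a sequence $\epsilon_B\to0$, depending only on $(\Gamma,\bar n,c_0,C_0)$, with the following property. For every regular data set,
\[
\Big|\,p^\dagger\wedge\tfrac12-\{1-\Phi(S/V^{1/2})\}\wedge\tfrac12\,\Big|\le\epsilon_B
\]
with probability at least $1-C_1/B$ over the draw of partners. The same inequality holds surely for $\bar p^\dagger$. Moreover, $c_0C_0^{-1/2}\le V/\sum_i\nu_i\le\Gamma\bar n$.
\end{proposition}

Consequently, if the data are regular with probability tending to one, then $p^\dagger\to0$ in probability if and only if $\psep\to0$ in probability. The exact test therefore has the same design sensitivity \citep{ros04} as the conventional one. This holds also for scores, such as weighted ranks, that are not set-specific.

\subsection{Validity and power}

Consider a sequence of studies indexed by $B$, with set-specific scores. Let $\Delta_i$ be the largest value of $\max_j|x_{ij}|$ over the $n_i$ possible assignments in set $i$.

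\begin{condition}\label{cond:reg}
The set sizes are bounded, $B^{-1}\sum_i\Delta_i^4$ is bounded, and $\liminf_BB^{-1}\sum_iE(X_i^2)>0$.
\end{condition}

For the permutational $t$, the second requirement holds if the within-set ranges of the potential outcomes have a bounded average fourth power. No assumption links the effects to the hidden bias, and no gap is required between competing patterns of bias.

\begin{theorem}\label{thm:unified}
Suppose that (\ref{eq:model}) holds at $\Gamma$, and let $0<\alpha<1/2$.
\begin{itemize}
\item[(a)] Under $H_F$, $\pr(p^\dagger\le\alpha)\le\alpha$ for every $B$.
\end{itemize}
Suppose in addition that the scores are set-specific and that Condition~\ref{cond:reg} holds.
\begin{itemize}
\item[(b)] If $E(S)\le0$ for all large $B$, then $\limsup_B\pr(p^\dagger\le\alpha)\le\alpha$. This applies whenever $\sum_i\theta_i\le0$. For the permutational $t$ scores it applies whenever $\tau_O\le\tau_0$.
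\item[(c)] If $B^{-1}\sum_i\{E(X_i)\}^2\to0$, then
\[
\pr(p^\dagger\le\alpha)=\Phi\big\{E(S)/\var(S)^{1/2}-\Phi^{-1}(1-\alpha)\big\}+o(1).
\]
\item[(d)] The following are equivalent: $p^\dagger\to0$ in probability; $\psep\to0$ in probability; and $B^{-1/2}E(S)\to\infty$.
\end{itemize}
All four statements also hold for $\bar p^\dagger$.
\end{theorem}

The power in (c) is that of a test that knows the true variance of $S$. Its hypothesis holds under $H_F$ at any pattern that maximizes the expectation, where the limiting size is therefore $\alpha$. For the permutational $t$ it also holds at local alternatives. Suppose that $\varrho_i$ maximizes $\sum_j\varrho_{ij}r_{Cij}$. Since $X_i$ is a $v_i$-Lipschitz function of the treated response, $|E(X_i)|\le v_i\max_j|\tau_{ij}-\tau_0|$. It is then enough that $B^{-1}\sum_{i,j}(\tau_{ij}-\tau_0)^2\to0$.

Inverting the test based on the permutational $t$ gives a single one-sided confidence set. It has finite-sample coverage when effects are constant, and asymptotic coverage for $\tau_O$ when they are not.

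\subsection{Exact versions of two earlier tests}\label{sec:earlier}

Let $d_{ij}$ be $A_{ij}$ minus the mean of the other adjusted responses in set $i$, so that $\sum_jd_{ij}=0$. The sharp, or tilted, statistic of \citet{fog23,fog25} is proportional to the sum statistic with scores $x_{ij}=n_i(d_{ij}^+-\Gamma d_{ij}^-)$. These already satisfy (\ref{eq:balance}). Theorem~\ref{thm:exact} therefore makes that test exact at every $\Gamma$. For sets larger than pairs, the reference distribution in the appendix of \citet{fog23} is guaranteed to be exact only at $\Gamma=1$.

His always-valid statistic, written as an inverse probability weighted sum, has scores
\[
x_{ij}=\frac{\Gamma+n_i-1}{\Gamma}\,d_{ij}^+-\{\Gamma(n_i-1)+1\}\,d_{ij}^- .
\]
These satisfy $E(X_i)\le\sum_j(\tau_{ij}-\tau_0)$, and they obey (\ref{eq:balance}) with $\Gamma$ replaced by a number between $\Gamma$ and $\Gamma^2$ that depends on $n_i$. Our proofs allow $\Gamma$ to vary boundedly from set to set. Parts (a) and (b) of Theorem~\ref{thm:unified} thus give a test that is valid for $H_F$ in finite samples and asymptotically valid for the sample average effect. It is less powerful than the conventional analysis against some constant effects, and the next section shows that this cannot be avoided.

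\section{The overlap weights are necessary}\label{sec:unique}

Fix a common set size $n\ge2$, a bound $\Gamma>1$, a level $\alpha<1/2$ and $\tau_0=0$. Let the weights be $w_{ij}=w_j(\varrho_i)$, where $w$ takes positive values and is equivariant under relabeling of the individuals in a set. Call a sequence of studies \emph{admissible} if (\ref{eq:model}) holds at $\Gamma$ and Condition~\ref{cond:reg} holds for the permutational $t$ scores. In this section $\psep$ and $p^\dagger$ refer to those scores.

A sequence of tests may use the observed assignments and responses in any way, and may be randomized. We call it
\begin{itemize}
\item \emph{valid for $w$} if the limit superior of its rejection probability is at most $\alpha$ along every admissible sequence in which $H_w$ holds for all large $B$;
\item \emph{lossless} if its rejection probability tends to one along every admissible sequence that has a fixed constant effect $\tau>0$ and along which $\psep\to0$ in probability.
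\end{itemize}
Losslessness is a modest demand. It asks only that the test eventually detect those constant effects that the conventional analysis detects with certainty. For a nonempty proper subset $G$ of $\{1,\ldots,n\}$, let $\varrho^G$ be the probability vector with $\varrho_j^G\propto\Gamma^{1(j\in G)}$. These vectors are the extreme patterns of hidden bias.

\begin{theorem}\label{thm:unique}
If some sequence of tests is valid for $w$ and lossless, then there is a constant $\kappa$ such that
\begin{equation}\label{eq:necessary}
w_j(\varrho^G)=\kappa\,\varrho_j^G(1-\varrho_j^G)\qquad\text{for all }G\text{ and }j.
\end{equation}
More precisely, suppose that (\ref{eq:necessary}) fails for every $\kappa$. Then for every sequence of tests valid for $w$ there is an admissible sequence of studies with a constant effect $\tau>0$, along which $\psep\to0$ and $p^\dagger\to0$ in probability while the limit inferior of the rejection probability of the tests is at most $\alpha$.
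\end{theorem}

\begin{corollary}\label{cor:iff}
Let $n\ge3$, and let $w_j(\varrho)=\omega(\varrho_j)$ for a continuous positive function $\omega$ on $(0,1)$. Valid and lossless tests exist for every $\Gamma>1$ if and only if $\omega(s)$ is proportional to $s(1-s)$. For the sample average effect, $\omega\equiv1$, they exist for no $\Gamma>1$.
\end{corollary}

The family in Corollary~\ref{cor:iff} includes the weights $s$ and $1-s$, which give the expected average effects on the treated and on the controls. The result also explains why pairs are exceptional. When $n=2$, the quantity $\varrho_j^G(1-\varrho_j^G)$ is the same for all $G$ and $j$, so equal weights satisfy (\ref{eq:necessary}).

Theorem 1 of \citet{fog23} concerns bounds on the expectations of monotone functions of the within-set differences in means. Theorem~\ref{thm:unique} concerns the power of arbitrary tests and arbitrary weights, but measures that power against the conventional analysis. A statistic may be sharp at a different pattern of bias and test a different average. For example, the tilted scores of \S\ref{sec:earlier} satisfy $E(X_i)\le\Gamma n_i(\min_k\varrho_{ik})\sum_j(\tau_{ij}-\tau_0)$. They are thus valid for the weights $\min_k\varrho_{ik}$, and by Theorem~\ref{thm:unique} they are not lossless when $n\ge3$.

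\section{General strata, doses and other sensitivity models}\label{sec:general}

Consider now one stratum with an arbitrary finite set $\Omega$ of possible assignments. The realized assignment $J$ has a distribution $\varrho$ in a nonempty compact convex set $\cP$ of strictly positive probability vectors. For a score $q:\Omega\to\mathbb R$, let $x(z)=q(z)-\max_{\varrho\in\cP}E_\varrho\{q(J)\}$.

A \emph{partner rule} draws $K$ from a distribution that depends only on $J$, in such a way that $x(K)$ and $x(J)$ have opposite signs, except that $K=J$ when $x(J)=0$. The rule is a \emph{reduction to pairs} if
\[
E_\varrho\big[x(J)\mid\{J,K\}\big]\le0\qquad\text{for every }\varrho\in\cP .
\]
This inequality is (\ref{eq:pairbound}). It must be an equality at any $\varrho$ that maximizes the expectation, since there $E_\varrho\{x(J)\}=0$.

\begin{theorem}\label{thm:general}
Every score has a reduction to pairs if and only if there are finite constants $\Gamma(z,z')$ such that $\cP$ is the set of probability vectors satisfying
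\begin{equation}\label{eq:ratio}
\varrho(z)\le\Gamma(z,z')\varrho(z')\qquad(z,z'\in\Omega).
\end{equation}
In that case a reduction is found by solving one linear program and one transportation problem on $\Omega$, and Theorem~\ref{thm:exact} holds for independent strata, with $\varrho^*$ any maximizer of the expectation. If the numbers of assignments and the constants $\Gamma(z,z')$ are bounded over strata, then Theorem~\ref{thm:unified} holds as well, with $E(S)\le0$ as the hypothesis in (b).
\end{theorem}

In a stratum with several treated individuals and several controls, Rosenbaum's model implies (\ref{eq:ratio}) with $\Gamma(z,z')=\Gamma^{d}$, where $d$ is the number of exchanges of treatment that turn $z$ into $z'$. The resulting test is valid in finite samples under Rosenbaum's model. Its size is attained in the larger model (\ref{eq:ratio}). The overlap interpretation also persists. With $q(z)=\sum_jz_jA_j$ and $\pi_j=\pr(Z_j=1)$ we have $x(J)\le\sum_j(Z_j-\pi_j)A_j$, and the right-hand side has expectation $\sum_j\pi_j(1-\pi_j)(\tau_j-\tau_0)$.

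For matched sets with treatment doses, \citet{zha24} bound the expectation by a linear program whose constraints have the form (\ref{eq:ratio}), and then use a normal approximation. Theorem~\ref{thm:general} gives a finite-sample test with the same bound on the expectation.

\section{Discussion}

With multiple controls or a full match, the analyst can keep the conventional statistic and its worst-case expectation. Only the reference distribution and the studentization need to change. The resulting test is exact if effects are constant. If they are not, a rejection is evidence of a positive average effect, under weights that equal one in the absence of hidden bias and stay within a factor $\Gamma$ of one in its presence. An analyst who requires exactly equal weights can still have finite-sample validity under the sharp null, but by Theorem~\ref{thm:unique} must accept a loss of power.

Some limits should be kept in view. We do not compute the unconditional worst-case tail probability of $T$; we show that an exact test does not need it. The guarantee for the weak null is asymptotic, and the weights that define $\tau_O$ are not observed. Our comparisons of power are to first order. The $p$-value need not be monotone in $\Gamma$, so the sensitivity value should be reported as the infimum of the values of $\Gamma$ at which the test fails to reject. Finally, for general strata the computation grows with the number of assignments, and the model (\ref{eq:ratio}) may have a larger worst-case expectation than Rosenbaum's.

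\appendix
\newpage
\begin{center}\LARGE{Appendix}\end{center}

\section{Proofs for the exact test}

\subsection{Proof of Lemma \ref{lem:expectile}}
Drop the index $i$. The function in the lemma is continuous and strictly decreasing. It has a unique root $m$, which lies in $[\min_jq_j,\max_jq_j]$. Let $y_j=q_j-m$, let $\varrho$ obey (\ref{eq:model}), and put $\underline\varrho=\min_j\varrho_j$. Then
\[
\sum_j\varrho_jy_j\le\Gamma\underline\varrho\sum_jy_j^+-\underline\varrho\sum_jy_j^-=0 .
\]
Equality holds if and only if $\varrho_j=\Gamma\underline\varrho$ when $y_j>0$ and $\varrho_j=\underline\varrho$ when $y_j<0$. Unless all $y_j$ vanish, both signs occur, and under (\ref{eq:model}) this is equivalent to $\varrho_j=\Gamma\varrho_k$ whenever $y_j>0>y_k$. Equality is attained by $\varrho_j\propto\Gamma^{1(y_j>0)}$, so $m=\mu$. \qed

\subsection{Proof of Proposition \ref{prop:pair}}
Under $H_F$ the scores are constants. The ordered pairs $(J_i,K_i)$ are therefore independent across sets, and they remain so given $\Pi$. Drop the index $i$ and suppose that $\Pi=\{j,k\}$, with $x_j=a>0$ and $x_k=-b<0$. By the definition of the partner and by (\ref{eq:balance}),
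\[
\frac{\pr(J=j,K=k)}{\pr(J=k,K=j)}=\frac{\varrho_j\,b/\sum_lx_l^-}{\varrho_k\,a/\sum_lx_l^+}=\frac{\varrho_j}{\Gamma\varrho_k}\cdot\frac ba\le\frac ba .
\]
This is (\ref{eq:pairbound}). By Lemma~\ref{lem:expectile}, equality holds when $\varrho$ maximizes the expectation. \qed

\subsection{Proof of Theorem \ref{thm:exact} and Corollary \ref{cor:derand}}
Condition on $\Pi$, which fixes both $\Psi$ and the distribution of $Y$. By Proposition~\ref{prop:pair} we can construct a vector $Y'$ with the distribution of $Y$, independent of $U$ and of the Monte Carlo copies, such that $X_i\le Y_i'$ for all $i$. Then $\Psi(X)\le\Psi(Y')$.

The function $L(s,u)=\pr_Y\{\Psi(Y)>s\}+u\,\pr_Y\{\Psi(Y)=s\}$ is nonincreasing in $s$ for each $u\in[0,1]$. Hence
\[
p\ \ge\ p^\circ=L\{\Psi(X),U\}\ \ge\ L\{\Psi(Y'),U\}.
\]
The last variable is uniform by the randomized probability integral transform. Similarly, $p_M$ is at least the value it takes when $X$ is replaced by $Y'$. That value is at most $\alpha$ with probability at most $\alpha$, because $Y',Y^{(1)},\ldots,Y^{(M)}$ are exchangeable. Averaging over $\Pi$ proves (a).

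Under $\varrho^*$ we may take $Y'=X$, which proves (b). For (c), $Y_i$ has mean zero and variance $a_ib_i$. Under $\varrho^*$ we have $E(X_i^2\mid\Pi)=a_ib_i$, so that $E(a_ib_i)=\nu_i$.

For the corollary, $\bar p\le\alpha$ if and only if $\pr(p\le\lambda\alpha\mid J_1,\ldots,J_B)\ge\lambda$. By Markov's inequality and (a), this event has probability at most $\lambda\alpha/\lambda=\alpha$. \qed

\section{Proofs for heterogeneous effects}

\subsection{Proof of Proposition \ref{prop:mean}}
The true vector $\varrho_i$ is feasible in the maximization that defines $\mu_i$, whichever scores are observed. On the event $J_i=j$ we therefore have $X_i\le q_{ij}^{(j)}-\sum_k\varrho_{ik}q_{ik}^{(j)}$. Thus
\[
E(X_i)\le\sum_{j,k}\varrho_{ij}\varrho_{ik}\big(q_{ij}^{(j)}-q_{ik}^{(j)}\big)=\theta_i,
\]
where the equality exchanges $j$ and $k$ in the second term. For the permutational $t$ scores, $q_{ij}^{(j)}-q_{ij}^{(k)}=v_i(\tau_{ij}-\tau_0)$ for every $k\ne j$, and $\sum_{k\neq j}\varrho_{ik}=1-\varrho_{ij}$. \qed

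\subsection{Proof of Lemma \ref{lem:student}}
The function $h$ is concave, with derivative $(1-s)^+\ge0$. This gives monotonicity. It also shows that $\eta\mapsto\sum_ih(\eta y_i)$ is concave, with value zero and derivative $s_1=\sum_iy_i$ at $\eta=0$. If $s_1\le0$, then $\Psi^\dagger(y)=0=t(y)^+$.

Let $s_1>0$ and $s_2=\sum_iy_i^2$. Since $h(s)\ge s-s^2/2$, the choice $\eta^*=s_1/s_2$ gives $\Psi^\dagger(y)\ge t(y)$. This settles the case $t(y)>\zeta$. If $t(y)\le\zeta$, then $\eta^*y_i\le\zeta\max_k|y_k|/s_2^{1/2}\le1$ for all $i$. The derivative at $\eta^*$ is then $s_1-\eta^*s_2=0$, so $\eta^*$ is a maximizer and $\Psi^\dagger(y)=t(y)$. \qed

\subsection{Proof of Proposition \ref{prop:normal}}
Hold the data fixed, and put $W=\sum_ia_ib_i$ and $D_i=\max_j|x_{ij}|$.

\emph{Step 1: $W$ is of order $B$.} If $X_i>0$, then the Cauchy--Schwarz inequality and (\ref{eq:balance}) give
\[
E(b_i)=\frac{\sum_k(x_{ik}^-)^2}{\sum_kx_{ik}^-}\ge\frac{\sum_kx_{ik}^-}{\bar n}\ge\frac{\Gamma X_i}{\bar n},
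\]
where the expectation is over the partner. If $X_i<0$, then in the same way $E(a_i)\ge\sum_kx_{ik}^+/\bar n\ge|X_i|/(\Gamma\bar n)$. In all cases,
\begin{equation}\label{eq:ab}
E(a_ib_i)\ge X_i^2/(\Gamma\bar n).
\end{equation}
With $c_1=c_0/(2\Gamma\bar n)$, we have $E(W)\ge2c_1B$ and $\var(W)\le\sum_iD_i^4\le C_0B$. By Chebyshev's inequality, $W\ge c_1B$ with probability at least $1-C_1/B$, where $C_1=C_0/c_1^2$.

\emph{Step 2: the reference distribution.} Take any sequence of regular data sets and partners with $W\ge c_1B$. The $Y_i$ are independent with mean zero and total variance $W$, and $|Y_i|\le D_i$. We have
\[
\sum_iE(Y_i^4)/W^2\le C_0/(c_1^2B)\to0,\qquad\max_iD_i/W^{1/2}\le(C_0B)^{1/4}/(c_1B)^{1/2}\to0 .
\]
The first bound gives Lyapunov's condition, and it also gives $\sum_iY_i^2/W\to1$ in probability. Hence $t(Y)$ converges in distribution to the standard normal, and its distribution function converges uniformly. By the second bound and Lemma~\ref{lem:student}, for each fixed $\zeta>0$ we have $\Psi^\dagger(Y)\wedge\zeta=t(Y)^+\wedge\zeta$ with probability tending to one. Treating $s\le\zeta$ and $s>\zeta$ separately, and then letting $\zeta\to\infty$, we obtain
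\[
\sup_{s>0}\big|\pr_Y\{\Psi^\dagger(Y)\ge s\}-\{1-\Phi(s)\}\big|\to0 .
\]
The sequence was arbitrary. The left-hand side is therefore bounded by a sequence $\epsilon_B'\to0$ that depends only on the constants.

\emph{Step 3: the observed statistic.} If $S\le0$, then $p^\dagger=1$ and both truncated quantities equal $1/2$. If $S>0$, then $\Psi^\dagger(X)>0$, and Lemma~\ref{lem:student} applies to $X$ with $\zeta_B=(c_0B)^{1/2}/(C_0B)^{1/4}\to\infty$. On the event $W\ge c_1B$ this gives
\[
\big|p^\dagger-\{1-\Phi(S/V^{1/2})\}\big|\le\epsilon_B'+1-\Phi(\zeta_B),
\]
which proves the first claim.

For large $B$ we have $C_1/B<\min(\lambda,1-\lambda)$. Any interval that contains $p^\dagger\wedge\frac12$ with probability at least $1-C_1/B$ then contains $Q_\lambda\wedge\frac12$. Dividing $Q_\lambda$ by $\lambda$ changes the truncated value by at most $(1/\lambda-1)/2\to0$. Enlarging $\epsilon_B$ gives the claim for $\bar p^\dagger$.

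Finally, $\varrho_{ij}^*\ge1/(\Gamma\bar n)$ gives $X_i^2/(\Gamma\bar n)\le\nu_i\le D_i^2$. Since $\sum_iD_i^2\le C_0^{1/2}B$ and $V\ge c_0B$, the bounds on $V/\sum_i\nu_i$ follow. \qed

\subsection{Proof of Theorem \ref{thm:unified}}
Part (a) follows from Theorem~\ref{thm:exact}, Corollary~\ref{cor:derand} and Lemma~\ref{lem:student}.

For the other parts, the $X_i$ are independent and $|X_i|\le\Delta_i$. Put $s_B^2=E(V)$ and $\sigma_B^2=\var(S)\le s_B^2$. By Condition~\ref{cond:reg}, $s_B^2/B$ is eventually bounded away from zero and infinity, and $\var(V)=O(B)$. Hence $V/s_B^2\to1$ in probability, and the data are regular, for suitable constants, with probability tending to one. Proposition~\ref{prop:normal} gives
\begin{equation}\label{eq:equiv}
p^\dagger\wedge\tfrac12=\{1-\Phi(S/s_B)\}\wedge\tfrac12+o_p(1),
\end{equation}
and the same holds for $\bar p^\dagger$. Also $\sum_iE\{X_i-E(X_i)\}^4=O(B)$. By Lyapunov's theorem, $\{S-E(S)\}/\sigma_B$ is asymptotically standard normal along any subsequence on which $\sigma_B/s_B$ has a positive limit.

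(b) Let $0<\zeta<\Phi^{-1}(1-\alpha)$. By (\ref{eq:equiv}) and $E(S)\le0$,
\[
\pr(p^\dagger\le\alpha)\le\pr\{S-E(S)\ge\zeta s_B\}+o(1).
\]
Every subsequence has a further subsequence on which $\sigma_B/s_B\to r\in[0,1]$. If $r=0$, the right-hand side tends to zero by Chebyshev's inequality. If $r>0$, it tends to $1-\Phi(\zeta/r)\le1-\Phi(\zeta)$. Now let $\zeta$ increase to $\Phi^{-1}(1-\alpha)$. The two special cases follow from Proposition~\ref{prop:mean}.

(c) Here $s_B^2-\sigma_B^2=\sum_i\{E(X_i)\}^2=o(B)$, so $\sigma_B/s_B\to1$. We may therefore replace $s_B$ by $\sigma_B$ in (\ref{eq:equiv}). The claim follows because the distribution function of $\{S-E(S)\}/\sigma_B$ converges uniformly to $\Phi$.

(d) With probability tending to one, $V/B$ and $\sum_i\nu_i/B$ lie between two positive constants. Each of the two $p$-values therefore tends to zero in probability if and only if $B^{-1/2}S\to\infty$ in probability. Since $\var(S)=O(B)$, this is equivalent to $B^{-1/2}E(S)\to\infty$. \qed

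\section{Proofs for the necessity of the overlap weights}

\subsection{Proof of Theorem \ref{thm:unique}}
For a vector $c$ of any length, let $\mu(c)$ be the root of
\[
g_c(m)=\Gamma\sum_k(c_k-m)^+-\sum_k(c_k-m)^- .
\]
It lies between the smallest and the largest coordinate of $c$. For $c\in\mathbb R^n$, call a nonempty proper subset $G$ \emph{adverse for $c$} if $c_k\ge\mu(c)$ for $k\in G$ and $c_k\le\mu(c)$ for $k\notin G$. In that case $\sum_k\varrho_k^Gc_k=\mu(c)$.

Let $c_{-j}$ be $c$ without its $j$th coordinate, and let $\mu_{-j}=\mu(c_{-j})$. Let $c^j$ be $c$ with its $j$th coordinate replaced by $\mu_{-j}$. Then $\mu(c^j)=\mu_{-j}$, because the new coordinate contributes nothing to $g_{c^j}(\mu_{-j})$.

We use two finite families of vectors. The first consists of the indicator vectors of the nonempty proper subsets. The second is present when $n\ge3$. For each $\ell=1,\ldots,n-2$ it contains a vector with $\ell$ coordinates equal to $1/(\Gamma\ell)$, one coordinate equal to zero, and $n-\ell-1$ coordinates equal to $-1/(n-\ell-1)$. Let $\cE$ be the finite set of all coordinates of $c$ and of $c^1,\ldots,c^n$, as $c$ ranges over the two families.

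\emph{Step 1: a linear program.} A \emph{type} $\xi=(r,c,G)$ is a matched set with treated potential outcomes $r\in\cE^n$, control potential outcomes $c\in\cE^n$ and assignment probabilities $\varrho^G$. Let $\cT$ be the finite set of types. The unlabeled observation from a set is the treated response together with the multiset of control responses. For type $\xi$ it equals $(r_j;c_{-j})$ with probability $\varrho_j^G$; call this distribution $P_\xi$. Put $\theta(\xi)=\sum_jw_j(\varrho^G)(r_j-c_j)$.

Let $\cT_0$ consist of the types $(c,c,G)$ with $G$ adverse for $c$. Let $\pi^0$ be the uniform distribution on $\cT_0$, and let $P_0=\sum_\xi\pi_\xi^0P_\xi$. Consider the program
\begin{equation}\label{eq:lp}
\text{minimize }\sum_{\xi\in\cT}\pi_\xi\theta(\xi)\quad\text{subject to }\pi\ge0,\quad\sum_{\xi\in\cT}\pi_\xi P_\xi=P_0 .
\end{equation}
Every feasible $\pi$ is a probability vector, and $\pi^0$ is feasible with value zero. The minimum is therefore attained and is at most zero. We show that a negative minimum gives the second conclusion of the theorem, and that a zero minimum gives (\ref{eq:necessary}). Together these prove the theorem.

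\emph{Step 2: a negative minimum.} Let $\pi$ be feasible with a negative value. Add $\tau>0$ to every treated potential outcome of every type, with $\tau$ so small that the $\pi$-average of $\theta$ remains negative.

Form two random infinite sequences of matched sets by drawing types independently, from $\pi$ for the first and from $\pi^0$ for the second. Relabel the individuals in each set uniformly at random. Averaged over these draws, the unlabeled observations have the same distribution in the two sequences. Given the unlabeled observations, the labels are uniformly distributed. So the data from the first $B$ sets have the same distribution under the two schemes, and a test has the same averaged rejection probability $\beta_B$ under both.

Both sequences are almost surely admissible. The outcomes are bounded, and by the strong law $B^{-1}\sum_iE(X_i^2)$ converges to the average of $X_i^2$ under the common distribution of the observations. This limit is positive, because with positive probability the treated response exceeds every control response.

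By the strong law and the equivariance of $w$, the first sequence almost surely satisfies $H_w$ for all large $B$. For tests that are valid for $w$, the reverse Fatou lemma then gives $\limsup_B\beta_B\le\alpha$.

The second sequence has constant effect $\tau$. By Lemma~\ref{lem:expectile}, $\mu$ is a maximum of linear functions whose coefficients are at most $\Gamma/(1+\Gamma)$. Adding $\tau$ to one coordinate of $c$ thus raises $\mu(c)$ by at most $\tau\Gamma/(1+\Gamma)$. Since $G$ is adverse for $c$,
\[
E(X_i)\ge v_i\Big\{\sum_j\varrho_j^Gc_j+\tau-\mu(c)-\frac{\tau\Gamma}{1+\Gamma}\Big\}=\frac{v_i\tau}{1+\Gamma}.
\]
By Theorem~\ref{thm:unified}(d), $\psep\to0$ and $p^\dagger\to0$ in probability along almost every realization of the second sequence. By Fatou's lemma, the limit inferior of the rejection probability along the second sequence has expectation at most $\liminf_B\beta_B\le\alpha$. It is therefore at most $\alpha$ on a set of realizations of positive probability. This is the second conclusion of the theorem, and it shows that the tests are not lossless.

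\emph{Step 3: a zero minimum.} By linear programming duality applied to (\ref{eq:lp}), there is a function $f$ of the unlabeled observation with $\int f\,dP_0=0$ and
\begin{equation}\label{eq:dual}
\sum_j\varrho_j^Gf(r_j;c_{-j})\le\sum_jw_j(\varrho^G)(r_j-c_j)\qquad\text{for all }(r,c,G)\in\cT .
\end{equation}
On $\cT_0$ the right-hand side is zero, and the average of the left-hand side is zero. Hence
\begin{equation}\label{eq:tight}
\sum_j\Gamma^{1(j\in G)}f(c_j;c_{-j})=0\qquad\text{whenever }c\in\cE^n\text{ and }G\text{ is adverse for }c.
\end{equation}
Put $\sigma_j(G)=w_j(\varrho^G)/\{\varrho_j^G(1-\varrho_j^G)\}$. We establish two facts.

\begin{itemize}
\item[(i)] If $c\in\cE^n$ and $c_j=\mu(c)$, then $f(c_j;c_{-j})=0$.
\item[(ii)] If $c,c^j\in\cE^n$ and $G$ is adverse for both, then $f(c_j;c_{-j})=\sigma_j(G)\{c_j-\mu(c)\}$.
\end{itemize}

For (i), if $c$ is constant then all the values of $f$ in (\ref{eq:tight}) coincide, and so they vanish. Otherwise $G=\{k:c_k>\mu(c)\}$ and $G\cup\{j\}$ are both nonempty, proper and adverse for $c$. Subtracting the two instances of (\ref{eq:tight}) gives $(\Gamma-1)f(c_j;c_{-j})=0$.

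For (ii), apply (\ref{eq:dual}) to the type $(c^j,c,G)$ and use (\ref{eq:tight}) for $c$. Only the $j$th term differs, so
\[
\varrho_j^G\{f(\mu_{-j};c_{-j})-f(c_j;c_{-j})\}\le w_j(\varrho^G)(\mu_{-j}-c_j).
\]
Applying (\ref{eq:dual}) to the type $(c,c^j,G)$ and using (\ref{eq:tight}) for $c^j$ gives the reverse inequality. Fact (i), applied to $c^j$, gives $f(\mu_{-j};c_{-j})=0$. Therefore $f(c_j;c_{-j})=w_j(\varrho^G)(c_j-\mu_{-j})/\varrho_j^G$. Because $G$ is adverse for both vectors, $\mu(c)-\mu_{-j}=\varrho_j^G(c_j-\mu_{-j})$. Thus $c_j-\mu(c)=(1-\varrho_j^G)(c_j-\mu_{-j})$, which proves (ii).

\emph{Step 4: the weights.} By equivariance, $\sigma_j(G)$ depends only on $\ell=|G|$ and on whether $j\in G$. Write $\sigma_\ell^+$ for its value when $j\in G$, and $\sigma_\ell^-$ for its value otherwise.

First let $c$ be the indicator vector of $G$. Each $\mu_{-j}$ lies in $[0,1]$, so $G$ is adverse for $c$ and for every $c^j$. By (ii) and (\ref{eq:tight}),
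\[
\sigma_\ell^+\,\Gamma\ell\{1-\mu(c)\}=\sigma_\ell^-\,(n-\ell)\mu(c).
\]
The factors multiplying $\sigma_\ell^+$ and $\sigma_\ell^-$ are positive, and they are equal because $g_c\{\mu(c)\}=0$. Hence $\sigma_\ell^+=\sigma_\ell^-$; call this value $\sigma_\ell$. When $n=2$ the proof is complete.

Now let $n\ge3$, and let $c$ be the $\ell$th vector of the second family, so that $\mu(c)=0$. Let $G$ index its positive coordinates, and let $G'$ be $G$ together with the index of its zero coordinate. Both sets are adverse for $c$.

If $c_j>0$, then $g_{c_{-j}}(0)<0$, and so $\min_kc_k\le\mu_{-j}<0$. Thus $G'$ is adverse for $c^j$, and (ii) gives $f(c_j;c_{-j})=\sigma_{\ell+1}c_j$. If $c_j<0$, then in the same way $0<\mu_{-j}\le\max_kc_k$. Thus $G$ is adverse for $c^j$, and $f(c_j;c_{-j})=\sigma_\ell c_j$. If $c_j=0$, then $f(c_j;c_{-j})=0$ by (i).

The positive coordinates sum to $1/\Gamma$ and the negative ones to $-1$. Substituting in (\ref{eq:tight}) gives $\sigma_{\ell+1}-\sigma_\ell=0$. Hence $\sigma_1=\cdots=\sigma_{n-1}$, which is (\ref{eq:necessary}). \qed

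\subsection{Proof of Corollary \ref{cor:iff}}
Sufficiency follows from parts (b) and (d) of Theorem~\ref{thm:unified}. For necessity, put $\sigma(s)=\omega(s)/\{s(1-s)\}$ and $e=\Gamma-1$. Applying (\ref{eq:necessary}) with $|G|=n-1$ and with $|G|=1$ gives
\begin{equation}\label{eq:functional}
\sigma\Big\{\frac1{n+(n-1)e}\Big\}=\sigma\Big(\frac1{n+e}\Big)=\sigma\Big(\frac{1+e}{n+e}\Big).
\end{equation}
Suppose that this holds for all $e>0$. Iterating the first equality shows that $\sigma\{1/(n+e)\}$ is unchanged when $e$ is divided by any power of $n-1\ge2$. By continuity it equals $\sigma(1/n)$, so $\sigma$ is constant on $(0,1/n]$. The second equality extends this to $(1/n,1)$.

If $\omega\equiv1$, then $\sigma$ is strictly decreasing on $(0,1/2)$. The first equality in (\ref{eq:functional}) then fails for every $e>0$. \qed

\section{Proof of Theorem \ref{thm:general}}

\emph{Sufficiency.} Suppose that $\cP$ is defined by (\ref{eq:ratio}), and let $\varrho^*$ solve the linear program of maximizing $E_\varrho\{q(J)\}$ over $\cP$. Call $(z,z')$ \emph{tight} if $\varrho^*(z)=\Gamma(z,z')\varrho^*(z')$. Write $z\succeq z'$ if $z=z'$ or if a chain of tight pairs leads from $z$ to $z'$. This is a preorder, and by (\ref{eq:ratio}),
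\begin{equation}\label{eq:order}
z\succeq z'\quad\text{implies}\quad\varrho(z)/\varrho^*(z)\le\varrho(z')/\varrho^*(z')\quad\text{for every }\varrho\in\cP .
\end{equation}

Let $\cU$ be an upper set, meaning that $z'\in\cU$ and $z\succeq z'$ imply $z\in\cU$. For small $\epsilon>0$, the vector $\varrho^*(z)\{1-\epsilon1(z\in\cU)\}$ satisfies every constraint in (\ref{eq:ratio}). The tight constraints hold because $\cU$ is an upper set, and the others hold by continuity. After normalization this vector belongs to $\cP$, so it gives $x$ a nonpositive expectation. Since $\sum_z\varrho^*(z)x(z)=0$, it follows that $\sum_{z\in\cU}\varrho^*(z)x(z)\ge0$.

We use the following finite form of the theorem of \citet{str65}, which is also a consequence of the max-flow min-cut theorem. If two measures on a finite preordered set have equal total mass, and the first gives at least as much mass as the second to every upper set, then they have a coupling supported on $\{(z,z'):z\succeq z'\}$. Applied to $\varrho^*x^+$ and $\varrho^*x^-$, this yields $F(z,z')\ge0$, vanishing unless $z\succeq z'$, with
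\[
\sum_{z'}F(z,z')=\varrho^*(z)x^+(z),\qquad\sum_zF(z,z')=\varrho^*(z')x^-(z').
\]
Finding $F$ is a transportation problem.

If $J=z$ and $x(z)>0$, draw $K=z'$ with probability $F(z,z')/\{\varrho^*(z)x(z)\}$. If $J=z'$ and $x(z')<0$, draw $K=z$ with probability $F(z,z')/\{\varrho^*(z')|x(z')|\}$. For any $\varrho\in\cP$ and any pair with $F(z,z')>0$, (\ref{eq:order}) gives
\[
E_\varrho\big[x(J)\,1(\{J,K\}=\{z,z'\})\big]=F(z,z')\Big\{\frac{\varrho(z)}{\varrho^*(z)}-\frac{\varrho(z')}{\varrho^*(z')}\Big\}\le0 .
\]
The rule is thus a reduction to pairs. The proof of Theorem~\ref{thm:exact} used only the conclusion of Proposition~\ref{prop:pair}, and so it applies.

The proofs of Proposition~\ref{prop:normal} and Theorem~\ref{thm:unified} used the partner rule only through (\ref{eq:ab}), and otherwise needed only a positive lower bound on $\varrho^*$. Let $\bar\Gamma$ bound the constants in (\ref{eq:ratio}), so that $\varrho^*(z)\ge1/(\bar\Gamma|\Omega|)$. For $x(z)>0$, the inequality $F(z,z')\le|x(z')|$ and the Cauchy--Schwarz inequality give
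\[
E\{|x(K)|\mid J=z\}\ge\frac{\sum_{z'}F(z,z')^2}{\sum_{z'}F(z,z')}\ge\frac{\varrho^*(z)x(z)}{|\Omega|}\ge\frac{x(z)}{\bar\Gamma|\Omega|^2}.
\]
The case $x(z)<0$ is symmetric. Hence (\ref{eq:ab}) holds with a different constant, and those proofs go through.

\emph{Necessity.} Suppose that every score has a reduction to pairs. Put $\Gamma(z,z')=\max_{\varrho\in\cP}\varrho(z)/\varrho(z')$, which is finite by compactness and positivity. Let $\bar\cP\supseteq\cP$ be the set of probability vectors defined by (\ref{eq:ratio}) with these constants.

Fix a score, and let $k(z,z')$ be the probability that its reduction gives $z$ the partner $z'$. For $x(z)>0>x(z')$ and every $\varrho\in\cP$,
\[
\varrho(z)k(z,z')x(z)+\varrho(z')k(z',z)x(z')\le0 .
\]
After division by $\varrho(z')$, the left-hand side is a nondecreasing function of $\varrho(z)/\varrho(z')$. The inequality holds at the value $\Gamma(z,z')$ of that ratio, and hence for every $\varrho\in\bar\cP$. Summing over all such pairs gives $\sum_z\varrho(z)x(z)\le0$ on $\bar\cP$. Every linear function therefore has the same maximum on $\bar\cP$ as on $\cP$. Both sets are compact and convex, so they are equal. \qed

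\end{document}
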